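\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{Constrained Information Design with Few Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doval and Skreta show that $N+m$ posteriors suffice in an information design problem with $N$ states and $m$ constraints. This bound cannot be lowered if the constraints must hold exactly. We determine the cost of using fewer posteriors. For every $0\le s\le m$, the designer can obtain the full value with $N+s$ posteriors, keeping Bayes plausibility exact and missing each normalized constraint by at most a constant multiple of
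\[
\min\left\{1,\sqrt{\frac{m-s}{m}\cdot\frac{\log(em/(s+1))}{s+1}}\right\}.
\]
With equality constraints, this rate is optimal for all $N\geq2$, $m$ and $s$. With inequality constraints, it is optimal in the worst case over $N$ unless only $m^{o(1)}$ posteriors are saved. In that range inequality constraints can be strictly cheaper, and their cost is governed by the approximate rank of the identity matrix.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper measures what a constrained information designer loses by using few signals. \citet{DS} study a designer who chooses a distribution of posteriors over $N$ states, subject to $m$ constraints on expectations of functions of the posterior. Their main theorem expresses the value as a concave hull in a space with one extra coordinate per constraint, and it implies that $N+m$ posteriors suffice. \citet{BTZ} show that all $N+m$ may be needed. The bound is large in at least three common situations:
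\begin{enumerate}
\item The receiver is privately informed, and each type contributes an incentive constraint.
\item The designer addresses many audiences, each of which must be willing to listen.
\item Disclosure is regulated, with a privacy or fairness requirement for each protected group.
\end{enumerate}
One would then like to know how far the constraints must be relaxed when only $N+s$ posteriors are available. The exact bound answers this question only for $s=m$. Simple ways of discarding posteriors do not deliver the answer for other $s$, as the next example shows.

\begin{example}[Naive deletion of posteriors]\label{ex:naive}
Take a Hadamard matrix of order $m+1$ with constant first column. Delete that column, and call the rows $v_1,\dots,v_{m+1}\in\{\pm1\}^m$. Lemma~\ref{lem:embed} constructs a two-state problem in which the value can be attained only by using one fixed posterior together with some of $m+1$ others. If the latter have normalized weights $p$, the constraints read $\frac12\sum_ip_iv_i=0$. Only uniform weights satisfy them, so an exact solution has $m+2$ posteriors.

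Suppose that the designer must save $j\le m/2$ posteriors, and let $s=m-j$. By Parseval's identity,
\[
\Big\|\sum_ip_iv_i\Big\|_2^2=(m+1)\|p\|_2^2-1\ge\frac{m-s}{s+1}.
\]
Some constraint is therefore missed by at least $\sqrt j/(2m)$. Deleting $j$ posteriors and rescaling the others can produce an error of order $j/m$. For a random choice of the deleted posteriors, a union bound guarantees only $\sqrt{j\log m}/m$. With many states there is a further obstacle: a deletion breaks Bayes plausibility, and the repair disturbs the constraints again.
\end{example}

Theorem~\ref{thm:main} shows that an error of order $\sqrt j/m$ is achievable in every problem, however many states it has. More generally, it bounds the error for every $s$ by the rate displayed in the abstract, with no loss in the objective. Its endpoint $s=m$ is the theorem of Doval and Skreta (Corollary~\ref{cor:cav}). Theorem~\ref{thm:lower} gives matching lower bounds. It follows that, at tolerance $\varepsilon$, the worst-case number of posteriors is
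\[
N+\Theta\big(\min\{m,\ \varepsilon^{-2}\log(2+m\varepsilon^2)\}\big)
\]
for any mix of inequality and equality constraints (Corollary~\ref{cor:count}). Theorem~\ref{thm:ineq} asks whether inequality constraints obey the same rate all the way up to $s=m$. They do not: $\log m$ posteriors can be saved at a cost of order $1/m$. Section~\ref{sec:applications} applies the results to exact feasibility and to persuasion of a privately informed receiver.

\paragraph{Related Literature:} The bound $N$ without constraints is due to \citet{KG}, and the bound $N+1$ for one constraint is due to \citet{LT}. \citet{DS} treat the general case; see also \citet{Zhong}. \citet{BTZ} allow small violations in order to obtain efficient algorithms, but their support bound remains $N+m$. \citet{AT} study limits on the number of signals when there are no side constraints.

Our question is a form of the approximate Carath\'eodory problem, which goes back to Maurey \citep{Pisier,Barman}. The closest result is that of \citet{RR}: a convex combination of points of $[-1,1]^m$ is within $O(\sqrt{\log(2m/k)/k})$, in the maximum norm, of an average of $k\le m$ of them. They also prove a matching lower bound for vector balancing. Their theorem does not preserve exact equations. Applied to the extreme Bayes plausible distributions, it gives $O(N\varepsilon^{-2}\log(2+m\varepsilon^2))$ posteriors, a product where we obtain a sum. It also gives no error below $1/\sqrt m$ with fewer than $m$ points. \citet{KCA} study sampling when most points are kept, and \citet{Tin} obtains sharp Euclidean bounds for equal weights. To our knowledge, the additive dependence on $N$, the rate $\sqrt j/m$, and the results on inequality constraints near $s=m$ are new.

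For $s$ well below $m$, we use partial coloring \citep{Spencer,LM} in a second-order form related to \citet{PV} and \citet{LWZ}. \citet{Fri} uses the same variational scheme as our Lemma~\ref{lem:far} to sparsify sums of matrices under exact equations, with coefficient one on the number of equations. Applied to diagonal matrices, his theorem gives $N+O(m/\varepsilon^2)$ posteriors, which does not improve on $N+m$. For $s$ close to $m$, we use a different argument, based on trace duality. The approximate rank of the identity matrix is studied by \citet{Alon} and \citet{KMR}.

\section{The constrained information design problem}\label{sec:model}

\paragraph{Primitives} The set of states is $\Omega=\{1,\dots,N\}$, with $N\ge2$, and the prior is $\mu_0\in\Delta(\Omega)$. The objective $f$ and the constraint functions $g=(g_1,\dots,g_{I+E})$ are real-valued and measurable on $\Delta(\Omega)$. A Borel distribution $\tau$ on $\Delta(\Omega)$ is \emph{admissible} if it has mean $\mu_0$ and $f$ and $g$ are $\tau$-integrable. Logarithms are natural. The letters $c$ and $C$ denote positive absolute constants, which may change between occurrences.

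\paragraph{The program:} Given $\gamma\in\R^{I+E}$, the designer solves
\begin{equation}\tag{CID}\label{cid}
V(\mu_0,\gamma)=\sup\big\{\Ex_\tau f:\ \tau\text{ admissible},\ \Ex_\tau g_l\ge\gamma_l\ (l\le I),\ \Ex_\tau g_l=\gamma_l\ (l>I)\big\}.
\end{equation}
Following \citet{DS}, let $f^g(\mu,\tilde\gamma)=f(\mu)$ if $g_l(\mu)\ge\tilde\gamma_l$ for $l\le I$ and $g_l(\mu)=\tilde\gamma_l$ for $l>I$. Let $f^g=-\infty$ elsewhere.

\begin{definition}[$k$-point concave hull]
The number $\cav_kf^g(x)$ is the supremum of $\sum_iw_if^g(x_i)$ over all representations $x=\sum_iw_ix_i$ as a convex combination of at most $k$ points. The concave hull is $\cav f^g=\sup_k\cav_kf^g$.
\end{definition}

A representation of $(\mu_0,\gamma)$ with finite value defines a feasible distribution, so $\cav f^g\le V$. Theorem 3.1 and Corollary 3.1 of \citet{DS} give $V=\cav f^g=\cav_{N+I+E}f^g$.

\paragraph{Assumptions:} We designate any $m$ of the constraints as \emph{soft}, and the other $H=I+E-m$ as \emph{hard}. Only soft constraints may be violated. To fix the unit in which violations are measured, we assume that $|g_l|\le1$ for every soft constraint. No further assumption is placed on $f$ or $g$.

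\section{Main results}\label{sec:main}

For integers $0\le s<m$, define
\[
r(m,s)=\min\left\{1,\sqrt{\frac{m-s}{m}\cdot\frac{\log(em/(s+1))}{s+1}}\right\},
\]
and set $r(m,m)=0$. We write $j=m-s$ for the number of posteriors saved. Note that $r(m,s)\ge\sqrt j/m$ always, and that $r(m,s)\le4\sqrt j/m$ when $s\ge m/4$.

\begin{theorem}\label{thm:main}
For every admissible $\tau$ and every $s\in\{0,\dots,m\}$, there is an admissible $\tau'$ with $|\supp\tau'|\le N+H+s$ such that $\Ex_{\tau'}f\ge\Ex_\tau f$ and
\[
\Ex_{\tau'}g_l=\Ex_\tau g_l\quad(l\text{ hard}),\qquad|\Ex_{\tau'}g_l-\Ex_\tau g_l|\le C_1\,r(m,s)\quad(l\text{ soft}).
\]
One may take $C_1=312$. If $\tau$ has finite support, one may take $\supp\tau'\subseteq\supp\tau$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. It reweights the posteriors of $\tau$ in directions that preserve the prior, the objective and the hard constraints. When $j\le m/12$, posteriors are removed one at a time, and the successive errors are orthogonal. Otherwise, each round removes a fixed fraction of the excess posteriors.

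In the language of concavification, the theorem reads as follows.

\begin{cor}\label{cor:cav}
Let $\mathcal B$ be the set of $\gamma'$ that equal $\gamma$ in the hard coordinates and are within $C_1r(m,s)$ of $\gamma$ in each soft coordinate. Then
\[
V(\mu_0,\gamma)\le\sup_{\gamma'\in\mathcal B}\cav_{N+H+s}f^g(\mu_0,\gamma').
\]
If \eqref{cid} has a solution, then for some $\gamma'\in\mathcal B$ the program at $\gamma'$ has an exact solution with at most $N+H+s$ posteriors, and $V(\mu_0,\gamma')\ge V(\mu_0,\gamma)$.
\end{cor}

At $s=m$ we have $\mathcal B=\{\gamma\}$, and we recover $V=\cav_{N+I+E}f^g$. Since $m=0$ is allowed, this includes unbounded constraint functions.

\subsection{Optimality of the rate}\label{sec:lower}

In this subsection and the next, all $m=I+E$ constraints are soft. The \emph{violation} of $\tau'$ is the largest of the numbers $(\gamma_l-\Ex_{\tau'}g_l)^+$ for $l\le I$ and $|\gamma_l-\Ex_{\tau'}g_l|$ for $l>I$.

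\begin{definition}[Worst-case violation]
Given a program and a feasible $\tau$, take the infimum of the violation over admissible $\tau'$ with $|\supp\tau'|\le N+s$ and $\Ex_{\tau'}f\ge\Ex_\tau f$. Let $R_{\mu_0}(I,E,s)$ be the supremum of this quantity over $f,g,\gamma$ and $\tau$. Let $R(I,E,s)$ be its supremum over $N$ and $\mu_0$ as well.
\end{definition}

Theorem~\ref{thm:main} gives $R(I,E,s)\le C_1r(m,s)$.

\begin{theorem}\label{thm:lower}
Let $N\ge2$, let $\mu_0$ have full support, and let $0\le s\le m$.
\begin{enumerate}
\item[(i)] If $I=0$, or if $m\ge2$ and $s\le m/4$, then $R_{\mu_0}(I,E,s)\ge c\,r(m,s)$.
\item[(ii)] For any $(I,E)$, if $2\le j\le N$, then $R_{\mu_0}(I,E,s)\ge c\,\dfrac{\log j}{\log m}\,r(m,s)$.
\end{enumerate}
Both bounds are witnessed by programs with continuous $f$ and $g$, and with $\tau$ optimal.
\end{theorem}

Part (i) shows that no bound in terms of $N$, $m$ and $s$ improves on Theorem~\ref{thm:main} by more than a constant factor. Part (ii) shows that, for each fixed $\delta>0$, the order is also correct for any mix of constraints when $N\ge j\ge m^\delta$. Inverting the rate gives the number of posteriors needed at a given tolerance.

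\begin{cor}\label{cor:count}
Let $\mu_0$ have full support, let $m\ge2$, and let $0<\varepsilon\le c_0$ for a small absolute constant $c_0$. Let $s_\varepsilon$ be the least $s$ with $R_{\mu_0}(I,E,s)\le\varepsilon$. Then
\[
s_\varepsilon=\Theta\big(\min\{m,\ \varepsilon^{-2}\log(2+m\varepsilon^2)\}\big).
\]
If $I=0$ and $\varepsilon\le1/\sqrt m$, then moreover $\lfloor c\,\varepsilon^2m^2\rfloor\le m-s_\varepsilon\le C\varepsilon^2m^2$.
\end{cor}

\subsection{Refined bounds for inequality constraints}\label{sec:ineq}

An inequality constraint may be oversatisfied at no cost. Theorem~\ref{thm:lower} leaves room for this to matter when $j=m^{o(1)}$, and it does. Write $\|A\|_{\max}$ for the largest absolute entry of a matrix $A$, and let
\[
\kappa(n,k)=\min\{\|\Id-A\|_{\max}:\ A\in\R^{n\times n},\ \rank A\le k\}.
\]
This is the Kolmogorov $k$-width of the $n$-dimensional octahedron in the maximum norm.

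\begin{theorem}\label{thm:ineq}
For $m\ge20$ and $2\le j\le m/2$, with the convention $1/0=\infty$,
\begin{equation}\label{eq:sandwich}
\frac1{2\kappa(m,j-2)}\le m\,R(m,0,m-j)\le\frac C{\kappa(\lceil\sqrt m/4\rceil,\,2j+2)}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:explicit}
c\max\left\{1,\sqrt{\frac j{\log m}},\frac{\sqrt j\log j}{\log m}\right\}\le m\,R(m,0,m-j)\le C\max\left\{1,\sqrt{\frac{j\log(2+j/\log m)}{\log m}}\right\}.
\end{equation}
\end{theorem}

The violation is thus of order $1/m$ throughout $2\le j\le\log m$. Along a sequence with $j\to\infty$, inequality constraints have the same worst-case order as equality constraints if and only if $\log j/\log m$ stays bounded away from zero.

We do not settle two points. First, the two sides of \eqref{eq:explicit} differ by a factor of up to $\sqrt{\log(2+j/\log m)}$ in the intermediate range. By \eqref{eq:sandwich}, narrowing this gap would improve the bounds on $\kappa$ in Lemma~\ref{lem:kappa}; to our knowledge, the exact order of $\kappa$ is an open problem. Second, Theorem~\ref{thm:lower}(ii) uses $N\ge j$. We do not determine $R_{\mu_0}$ for a fixed small $N$ when $I>0$ and $s>m/4$.

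\section{Applications}\label{sec:applications}

\subsection{Exact feasibility}

When the inequality constraints can be met with slack, the violation can be exchanged for a loss in the objective.

\begin{prop}\label{prop:slack}
Suppose that $|f|\le1$ and that $|g_l|\le1$ for $l\le I$. Suppose also that some feasible $\tau^0$ satisfies $\Ex_{\tau^0}g_l\ge\gamma_l+\sigma$ for all $l\le I$, where $\sigma>0$. If $0\le s\le I$ and $C_1r(I,s)\le\sigma$, then the supremum of $\Ex_\tau f$ over feasible $\tau$ with at most $N+E+s$ posteriors is at least
\[
V(\mu_0,\gamma)-2C_1r(I,s)/\sigma.
\]
\end{prop}

\subsection{Persuasion of a privately informed receiver}

A receiver has one of $M\ge2$ types, drawn independently of the state \citep{KMZL}. Type $\theta$ has indirect utility $U(\mu,\theta)\in[-1,1]$, and the designer's payoff from that type is a bounded measurable function of the posterior. The designer offers a menu $(\tau_\theta)$. The menu is incentive compatible if $\Ex_{\tau_\theta}U(\cdot,\theta)\ge\Ex_{\tau_{\theta'}}U(\cdot,\theta)$ for all $\theta,\theta'$. \citet[Section 4.2]{DS} show that $N+M$ posteriors per experiment suffice.

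\begin{prop}\label{prop:receiver}
For every incentive compatible menu and every $0\le s\le M-1$, there is a menu with at most $N+1+s$ posteriors per experiment that has the following properties. Under truthful reporting, the designer is weakly better off and the payoff of each type is unchanged. No type gains more than $C_1r(M-1,s)$ by misreporting.
\end{prop}

For a fixed tolerance in the incentive constraints, the size of each experiment therefore grows only logarithmically with the number of types.

\appendix

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:cav}}\label{app:main}

\paragraph{Reduction to finite support:} The mean of an integrable random vector is a finite convex combination of its values \citep[see][Proposition A.1]{DS}. We may therefore replace $\tau$ by a distribution with the same expectations and with finitely many atoms $\mu_1,\dots,\mu_n$, of weights $w_i>0$. Put $D=N+H$. Let $a_i\in\R^D$ list $\mu_i$ and the values of the hard constraint functions at $\mu_i$. Let $v_i\in[-1,1]^m$ list the values of the soft ones.

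Maximize $\sum_iw_i'f(\mu_i)$ over $w'\ge0$, subject to $\sum_iw'_i(a_i,v_i)=\sum_iw_i(a_i,v_i)$. The equations for the prior imply $\sum_iw_i'=1$, so the feasible set is a nonempty polytope. An optimal vertex has at most $D+m$ positive coordinates. We assume from now on that $n\le D+m$.

Call $u\in\R^n$ \emph{neutral} if $\sum_iw_iu_ia_i=0$ and $\sum_iw_iu_if(\mu_i)=0$. The neutral vectors form a subspace of dimension at least $n-D-1$. Define
\[
\phi(u)=\sum_iw_iu_iv_i\in\R^m.
\]
A \emph{move} along a neutral $u$ with $\min_iu_i\ge-1$ replaces $w_i$ by $w_i(1+u_i)$ and discards the atoms with $u_i=-1$. It preserves the prior, the objective and the hard moments, and it adds $\phi(u)$ to the soft moments. After a move, $n$, $w$, $\phi$ and neutrality refer to the new distribution.

\paragraph{Removing many posteriors at once:}

\begin{lemma}\label{lem:far}
Suppose that $d=n-D-1$ satisfies $1\le d\le m$. Then some move discards at least $d/4$ atoms and has $\|\phi(u)\|_\infty\le6\sqrt{\log(em/d)/d}$.
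\end{lemma}

\begin{proof}
Set $\Lambda=\log(em/d)\ge1$, $\beta=\sqrt{d\Lambda/2}$ and $t=4\Lambda/\beta\le6\sqrt{\Lambda/d}$. Write $\|u\|_w^2=\sum_iw_iu_i^2$. Let $u^*$ maximize
\[
\Psi(u)=\Lambda\|u\|_w^2-\log\Big(\frac1m\sum_l\cosh(\beta\phi_l(u))\Big)
\]
over the compact set of neutral $u$ with $\|u\|_\infty\le1$ and $\|\phi(u)\|_\infty\le t$. Since $\Psi(u^*)\ge\Psi(0)=0$ and $\|u^*\|_w\le1$, we have $\sum_l\cosh(\beta\phi_l(u^*))\le me^\Lambda$. The number of $l$ with $|\phi_l(u^*)|=t$ is therefore at most
\[
\frac{me^\Lambda}{\cosh(4\Lambda)}\le2me^{-3\Lambda}\le\frac{2d}{e^3}<\frac d4.
\]
Let $W$ be the space of neutral $z$ such that $z_i=0$ whenever $|u^*_i|=1$, and $\phi_l(z)=0$ whenever $|\phi_l(u^*)|=t$. For $z\in W$, the point $u^*+\theta z$ is feasible for all small $\theta$ of either sign. The second derivative of $\Psi$ along $z$ is thus nonpositive, which gives
\[
2\Lambda\|z\|_w^2\le\beta^2\sum_l\pi_l\phi_l(z)^2,
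\]
where $\pi$ is the probability vector proportional to $\cosh(\beta\phi_l(u^*))$.

Sum this inequality over a basis of $W$ that is orthonormal for $\|\cdot\|_w$. By Bessel's inequality, the sum of $\phi_l(z)^2$ over the basis is at most $\sum_iw_iv_{il}^2\le1$. Hence $\dim W\le\beta^2/(2\Lambda)=d/4$. The neutral space has dimension at least $d$, so at least $d/2$ coordinates of $u^*$ equal $\pm1$. One of $u^*$ and $-u^*$ has at least $d/4$ coordinates equal to $-1$.
\end{proof}

\paragraph{Removing one posterior at a time:} The next lemma says that a single posterior can be removed cheaply unless the identity matrix is close to a matrix of low rank.

\begin{lemma}\label{lem:alt}
Let $Q$ be a set of $q$ soft constraints, let $\pi$ be a positive probability vector on $Q$, and let $\alpha,\beta>0$. Let $W\subseteq\R^n$ be a subspace with $\dim W\ge q-k$. Then at least one of the following holds.
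\begin{enumerate}
\item[(a)] Some $u\in W$ satisfies $\min_iu_i=-1$, $|\phi_l(u)|\le\alpha\pi_l$ for $l\in Q$, and $\sum_{l\in Q}\phi_l(u)^2/\pi_l\le\beta^2$.
\item[(b)] There are a set $T\subseteq Q$ with $\pi(T)\ge3/4$ and a decomposition $\Id=A+B+\Gamma$ of the $T\times T$ identity matrix. Here $\rank A\le k$, $\|B\|_{\max}\le8/\alpha$, and $\Gamma_{ll'}=\langle\xi_l,\zeta_{l'}\rangle$ for vectors with $\|\xi_l\|_2\le1$ and $\|\zeta_l\|_2\le3/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $\phi$ and the $v_i$ to the coordinates in $Q$. On $\R^Q$, define the norms
\[
p_1(y)=\max_l\frac{|y_l|}{\alpha\pi_l},\qquad p_2(y)=\frac1\beta\Big(\sum_l\frac{y_l^2}{\pi_l}\Big)^{1/2}.
\]
Suppose that (a) fails. Then $\|u\|_\infty\le\max\{p_1(\phi(u)),p_2(\phi(u))\}$ for all $u\in W$, since otherwise one of $\pm u/\|u\|_\infty$ would satisfy (a). In particular, $\phi$ is injective on $W$, and $Y=\phi(W)$ has dimension at least $q-k$.

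Give $\R^Q\times\R^Q$ the norm $\max\{p_1(y),p_2(y')\}$. For each $i$, the map $(\phi(u),\phi(u))\mapsto u_i$, $u\in W$, is a linear functional of norm at most one on a subspace. By the Hahn--Banach theorem, there are $b_i,c_i\in\R^Q$ such that $u_i=\langle b_i+c_i,\phi(u)\rangle$ on $W$ and
\[
\alpha\sum_l\pi_l|b_{il}|+\beta\Big(\sum_l\pi_lc_{il}^2\Big)^{1/2}\le1.
\]
Let $B=\sum_iw_iv_ib_i^\top$ and $\Gamma=\sum_iw_iv_ic_i^\top$. For $y=\phi(u)\in Y$, we have $(B+\Gamma)y=\sum_iw_iv_iu_i=y$. Thus $A=\Id-B-\Gamma$ vanishes on $Y$ and has rank at most $k$.

Put $\bar b_l=\sum_iw_i|b_{il}|$, $\xi_l=(\sqrt{w_i}\,v_{il})_i$ and $\zeta_l=(\sqrt{w_i}\,c_{il})_i$. Then $|B_{ll'}|\le\bar b_{l'}$, $\Gamma_{ll'}=\langle\xi_l,\zeta_{l'}\rangle$ and $\|\xi_l\|_2\le1$. Moreover,
\[
\sum_l\pi_l\bar b_l\le\frac1\alpha,\qquad\sum_l\pi_l\|\zeta_l\|_2^2\le\frac1{\beta^2}.
\]
By Markov's inequality, the set $T$ on which $\bar b_l\le8/\alpha$ and $\|\zeta_l\|_2^2\le8/\beta^2$ has $\pi(T)\ge3/4$. Restricting the three matrices to $T\times T$ gives (b).
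\end{proof}

\begin{lemma}\label{lem:near}
Let $1\le j\le m/12$ and $s=m-j$. Some sequence of moves reduces the support to at most $D+s$ atoms and changes each soft moment by at most $206\sqrt j/m$.
\end{lemma}

\begin{proof}
Let $y$ be the total change in the soft moments so far. While $n\ge D+s+1$, we make a move that discards at least one atom and increases $\|y\|_2^2$ by at most $288/m$. There are at most $j$ such moves, so $\|y\|_2^2\le288j/m$ throughout.

To find the next move, let $Q=\{l:|y_l|<24\sqrt j/m\}$. The bound on $\|y\|_2$ gives $q=|Q|\ge m/2$. Let $W$ consist of the neutral $u$ with $\phi_l(u)=0$ for $l\notin Q$ and $\langle y,\phi(u)\rangle=0$. Then
\[
\dim W\ge(n-D-1)-(m-q)-1\ge q-j-1\ge q-2j.
\]
Apply Lemma~\ref{lem:alt} with $\pi$ uniform on $Q$, $k=2j$, $\alpha=64\sqrt k$ and $\beta=12$.

Suppose that (b) holds. Let $t=|T|\ge3m/8$, and let $P$ be the orthogonal projection onto the range of $A$. Since $(\Id-P)A=0$,
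\[
t-k\le\tr(\Id-P)=\tr B-\tr(PB)+\tr((\Id-P)\Gamma).
\]
We have $|\tr B|\le8t/\alpha$. In Frobenius norms, $|\tr(PB)|\le\|P\|_F\|B\|_F\le8t\sqrt k/\alpha$. Write $\Gamma=\Xi Z^\top$, where $\Xi$ and $Z$ have rows $\xi_l$ and $\zeta_l$. Then $|\tr((\Id-P)\Gamma)|\le\|\Xi\|_F\|Z\|_F\le3t/\beta$. Altogether $t-k\le t/4+t/4$. This contradicts $k\le m/6<t/2$.

Hence (a) holds. The resulting move discards an atom. It has $\|\phi(u)\|_2^2\le\beta^2/q\le288/m$, and $\phi(u)$ is orthogonal to $y$, so the increase in $\|y\|_2^2$ is as claimed. It also has $\|\phi(u)\|_\infty\le\alpha/q\le182\sqrt j/m$. A coordinate of $y$ changes only while it is below $24\sqrt j/m$ in absolute value, so it never exceeds $206\sqrt j/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $s=m$ is the reduction to $n\le D+m$. For $s=0<m$, repeat the vertex argument without the soft equations. It leaves at most $D$ atoms, and the error is at most $2=2r(m,0)$. For $1\le j\le m/12$, use Lemma~\ref{lem:near} and $r(m,s)\ge\sqrt j/m$.

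There remains the case $s\ge1$ and $j>m/12$. Apply Lemma~\ref{lem:far} for as long as $d=n-D-1\ge s$. Each application replaces $d$ by at most $3d/4$. Counting backwards from the last application, with $t=0,1,\dots$, the values of $d$ are at least $(4/3)^ts$. The total error is therefore at most
\[
6\sqrt{\frac{\log(em/s)}s}\sum_{t\ge0}\Big(\frac34\Big)^{t/2}\le45\sqrt{\frac{\log(em/s)}s}\le90\sqrt{\frac{\log(em/(s+1))}{s+1}}.
\]
The error is also at most $2$. Since $(m-s)/m>1/12$ and $90\sqrt{12}<312$, it is at most $312\,r(m,s)$. No step adds an atom.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cav}]
Let $\tau$ be feasible, take $\tau'$ from Theorem~\ref{thm:main}, and set $\gamma'=\gamma+\Ex_{\tau'}g-\Ex_\tau g\in\mathcal B$. To each atom $\mu_i$ of $\tau'$, attach $\tilde\gamma_i=g(\mu_i)-(\Ex_\tau g-\gamma)$. Then $f^g(\mu_i,\tilde\gamma_i)=f(\mu_i)$, and these points average to $(\mu_0,\gamma')$. Hence $\cav_{N+H+s}f^g(\mu_0,\gamma')\ge\Ex_\tau f$, which proves the first claim.

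For the second, take $\tau$ optimal with finite support, so that $\supp\tau'\subseteq\supp\tau$. The distribution $\tau'$ is feasible at $\gamma'$. If $\tau''$ is also feasible at $\gamma'$, then $\tau+\theta(\tau''-\tau')$ is admissible for small $\theta>0$. Its moment vector is
\[
(1-\theta)\Ex_\tau g+\theta\gamma+\theta(\Ex_{\tau''}g-\gamma'),
\]
so it is feasible at $\gamma$. Optimality of $\tau$ gives $\Ex_{\tau''}f\le\Ex_{\tau'}f$. Thus $\tau'$ solves the program at $\gamma'$.
\end{proof}

\section{Proofs of Sections \ref{sec:lower} and \ref{sec:ineq}}\label{app:lower}

\paragraph{From vectors to programs:}

\begin{lemma}\label{lem:embed}
Let $k\ge0$ and $N\ge k+2$, and let $\mu_0$ have full support. Let $v_1,\dots,v_n\in[-1,1]^m$, and let $z_1,\dots,z_n\in\R^k$ sum to zero. There are continuous $f\le0$ and $g:\Delta(\Omega)\to[-1,1]^m$, and an admissible $\tau$ with $\Ex_\tau f=0$, that have the following property. Put $\gamma=\Ex_\tau g$. To each admissible $\tau'$ with $\Ex_{\tau'}f\ge0$ corresponds a probability vector $p\in\R^n$ such that
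\[
\sum_ip_iz_i=0,\qquad|\supp\tau'|=N-1-k+|\supp p|,\qquad\Ex_{\tau'}g-\gamma=\frac12\sum_i\Big(p_i-\frac1n\Big)v_i.
\]
\end{lemma}

\begin{proof}
Choose distinct $\theta_1,\dots,\theta_n\in(1/2,1)$, and define $\nu_i\in\R^N$ by
\[
\nu_i(1)=\mu_0(1),\qquad\nu_i(1+h)=\mu_0(1+h)+\eta z_{ih}\ \ (1\le h\le k),\qquad\nu_i(\omega)=\theta_i\mu_0(\omega)\ \ (\omega\ge k+2).
\]
For small $\eta>0$, each $\nu_i$ is positive and has total mass $|\nu_i|\ge1/2$. The posteriors $\mu_i=\nu_i/|\nu_i|$ have full support. They are distinct because the ratios $\mu_i(N)/\mu_i(1)$ are.

Let $X$ consist of the $\mu_i$ and the point masses $\delta_\omega$ for $\omega\ge k+2$. Let $f=-\operatorname{dist}(\cdot,X)$. Set $g(\mu_i)=v_i/(2|\nu_i|)$ and $g(\delta_\omega)=0$, and extend $g$ continuously with values in $[-1,1]^m$.

A distribution $\tau'$ with $\Ex_{\tau'}f\ge0$ is concentrated on $X$. Write $\tau'(\mu_i)=p_i|\nu_i|$. State by state, Bayes plausibility is equivalent to
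\[
\sum_ip_i=1,\qquad\sum_ip_iz_i=0,\qquad\tau'(\delta_\omega)=\mu_0(\omega)\Big(1-\sum_ip_i\theta_i\Big)\quad(\omega\ge k+2).
\]
These last $N-1-k$ weights are positive, and $\Ex_{\tau'}g=\frac12\sum_ip_iv_i$. Take for $\tau$ the distribution with uniform $p$.
\end{proof}

\begin{lemma}\label{lem:vectors}
For $0\le s<m$, there are vectors $v_1,\dots,v_n\in[-1,1]^m$ such that every probability vector $p$ with $|\supp p|\le s+1$ satisfies $\|\sum_i(p_i-1/n)v_i\|_\infty\ge c\,r(m,s)$.
\end{lemma}

\begin{proof}
Write $x=p-\one/n$. Suppose first that $m<192(s+1)$. Take $n=m+1$ and $v_{il}=\cos(\pi l(2i-1)/(2n))$. The vectors $(v_{il})_i$, $1\le l\le m$, form an orthogonal basis of $\one^\perp$, and each has squared norm $n/2$. Therefore
\[
\Big\|\sum_ix_iv_i\Big\|_2^2=\frac n2\Big(\|p\|_2^2-\frac1n\Big)\ge\frac{m-s}{2(s+1)}.
\]
Some coordinate is thus at least $\sqrt{(m-s)/(2m(s+1))}$ in absolute value. This suffices, because $\log(em/(s+1))<7$.

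Now suppose that $m\ge192(s+1)$. We use the following standard embedding, in the spirit of \citet{Kashin}. For each $h\ge1$, there is a $48h\times h$ sign matrix $S$ with
\begin{equation}\label{eq:kashin}
\frac1{48h}\|Sz\|_1\ge\frac1{2\sqrt3}\|z\|_2\qquad(z\in\R^h).
\end{equation}
To see this, draw the rows $S_l$ independently and uniformly. For a unit vector $z$, the second moment of $\langle S_l,z\rangle$ is $1$ and the fourth is at most $3$. H\"older's inequality gives $\Ex|\langle S_l,z\rangle|\ge1/\sqrt3$. For independent random signs $\eta_l$ and any bounded set of vectors $t$, the contraction inequality states that $\Ex\sup_t\sum_l\eta_l|t_l|\le\Ex\sup_t\sum_l\eta_lt_l$ \citep[proof of Theorem 4.12]{LedTal}. Together with symmetrization, it gives
\[
\Ex\sup_{\|z\|_2=1}\Big(\Ex|\langle S_1,z\rangle|-\frac{\|Sz\|_1}{48h}\Big)\le\frac2{48h}\Ex\Big\|\sum_l\eta_lS_l\Big\|_2\le\frac1{2\sqrt3}.
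\]
Some realization of $S$ therefore satisfies \eqref{eq:kashin}.

Let $b=\lfloor\log_2(m/(96(s+1)))\rfloor\ge1$ and $h=\lceil2(s+1)/b\rceil\le2(s+1)$. Index $n=bh\ge2(s+1)$ vectors by pairs $(a,i)$, with $a\le b$ and $i\le h$. Index coordinates by pairs $(\sigma,l)$, with $\sigma\in\{\pm1\}^b$ and $l\le48h$. There are at most $m$ such coordinates, and we fill any others with zeros. Give vector $(a,i)$ the entry $\sigma_aS_{li}$ in coordinate $(\sigma,l)$.

Split $x$ into blocks $x^1,\dots,x^b\in\R^h$. By \eqref{eq:kashin}, the maximum norm in question is
\[
\max_l\sum_a|(Sx^a)_l|\ge\frac1{48h}\sum_a\|Sx^a\|_1\ge\frac1{2\sqrt3}\sum_a\|x^a\|_2\ge\frac{\|x\|_1}{2\sqrt{3h}}.
\]
At least half the coordinates of $x$ equal $-1/n$, and $x$ sums to zero, so $\|x\|_1\ge1$. Finally, $h\le\max\{1,4(s+1)/b\}$ and $b\ge c\log(em/(s+1))$. Hence $1/\sqrt h\ge c\,r(m,s)$.
\end{proof}

\paragraph{Approximate rank:} The facts in the next lemma are known. We include short derivations.

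\begin{lemma}\label{lem:kappa}
Let $n\ge2$ and $k\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $\Gamma_{ll'}=\langle\xi_l,\zeta_{l'}\rangle$ defines a square matrix of order at most $n$, with $\|\xi_l\|_2\le1$ and $\|\zeta_l\|_2\le z$. Then some matrix $\Gamma'$ of rank at most $k$ has $\|\Gamma-\Gamma'\|_{\max}\le C_0z\sqrt{\log n/k}$, where $C_0$ is absolute.
\item[(b)] We have $\kappa(n,k)\le1$. For $k\ge2$, also $\kappa(n,k)\le C\min\{\sqrt{\log n/k},\ \log n/(\sqrt k\log k)\}$.
\item[(c)] If $n$ is sufficiently large and $k\le\sqrt n$, then $\kappa(n,k)\ge c\min\{1,(x\log(2+x))^{-1/2}\}$, where $x=k/\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the inner product form of the lemma of \citet{JL}. By scaling, assume $z=1$, and put $t=C_0\sqrt{\log n/k}$. If $t\ge1$, take $\Gamma'=0$. Otherwise, apply to all the vectors a random matrix with $k$ rows and independent $N(0,1/k)$ entries. Each inner product changes by more than $t$ with probability at most $4e^{-ckt^2}$. A union bound concludes when $C_0$ is large.

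In (b), the bound $1$ comes from $A=0$, and the bound $C\sqrt{\log n/k}$ comes from (a). For the last bound we may assume $k\ge16$, and we use the construction in \citet{DeVore}. Take a prime $p\in[\sqrt k/2,\sqrt k]$, and let $t=\lfloor\log n/\log p\rfloor$. There are at least $n$ polynomials of degree at most $t$ over $\mathbb F_p$, and any two agree in at most $t$ points. The normalized indicators of their graphs are unit vectors in $\R^{p^2}$. Their Gram matrix has rank at most $k$, and its off-diagonal entries lie between $0$ and $t/p\le8\log n/(\sqrt k\log k)$.

For (c), we use Theorem 1.1 of \citet{Alon}. It states that an $n\times n$ matrix with diagonal entries at least $1/2$, and off-diagonal entries at most $\epsilon\in[1/(2\sqrt n),1/4]$ in absolute value, has rank at least $c\log n/(\epsilon^2\log(1/\epsilon))$. If $\kappa=\kappa(n,k)>1/4$, there is nothing to prove. Otherwise, apply the theorem with $\epsilon=\max\{\kappa,1/(2\sqrt n)\}$. The case $\epsilon=1/(2\sqrt n)$ would give $k\ge cn$, which is false for large $n$. Thus $\kappa^2\log(1/\kappa)\ge c/x$. In particular $\kappa\ge c/x$, so $\log(1/\kappa)\le C\log(2+x)$, and (c) follows.
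\end{proof}

\begin{lemma}\label{lem:width}
Let $\mu_0$ have full support, and let $2\le j\le\min\{m,N\}$. For any $I+E=m$,
\[
R_{\mu_0}(I,E,m-j)\ge\frac1{2m\,\kappa(m,j-2)}.
\]
\end{lemma}

\begin{proof}
Let $k=j-2$ and $\kappa=\kappa(m,k)>0$. Choose $A=A_1A_2$ with $A_2\in\R^{k\times m}$ and $\|\Id-A\|_{\max}=\kappa$. Let $e_1,\dots,e_m$ be the standard basis. Apply Lemma~\ref{lem:embed} with
\[
n=m,\qquad v_i=(\Id-A)e_i/\kappa,\qquad z_i=A_2(e_i-\one/m).
\]
The condition $\sum_ip_iz_i=0$ gives $A(p-\one/m)=0$. Hence $\Ex_{\tau'}g-\gamma=(p-\one/m)/(2\kappa)$. If $|\supp\tau'|\le N+m-j$, then $|\supp p|\le m-1$, so some $p_l$ vanishes. Then $\Ex_{\tau'}g_l=\gamma_l-1/(2m\kappa)$, which is a violation whether constraint $l$ is an inequality or an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $s<m$. With $k=0$ in Lemma~\ref{lem:embed}, a budget of $N+s$ posteriors means $|\supp p|\le s+1$. For $I=0$, part (i) now follows from Lemma~\ref{lem:vectors}.

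For general $(I,E)$ with $m\ge2$ and $s\le m/4$, let $m'=\lfloor m/2\rfloor$. Take the vectors $v_i\in[-1,1]^{m'}$ of Lemma~\ref{lem:vectors}, and use $(v_i,-v_i)$, adding a zero coordinate if $m$ is odd. Some moment then falls short of $\gamma_l$ by at least $c\,r(m',s)$. Since $s\le m'/2$ and $m'\ge m/3$, we have $r(m',s)\ge c\,r(m,s)$.

Part (ii) follows from (i) when $s\le m/4$. Otherwise $r(m,s)\le4\sqrt j/m$. Lemma~\ref{lem:kappa}(b) gives $1/\kappa(m,j-2)\ge c\sqrt j\log j/\log m$, where for $j\le3$ we use $\kappa\le1$. Lemma~\ref{lem:width} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $x=m\varepsilon^2$ and $s^*=\min\{m,\varepsilon^{-2}\log(2+x)\}$. For a constant $K\ge4$, take $s=\min\{m,\lceil K\varepsilon^{-2}\log(2+x)\rceil\}$. If $s<m$, then $em/(s+1)\le2+x$, so $r(m,s)^2\le\varepsilon^2/K$. With $K=C_1^2$, Theorem~\ref{thm:main} gives $s_\varepsilon\le Cs^*$.

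For the lower bound, note that $\log(em/s^*)/s^*\ge c\,\varepsilon^2$. Indeed, if $s^*=m$, then $x\le2$. If $s^*<m$, then $x>\log(2+x)$, and so $\log(ex/\log(2+x))\ge c\log(2+x)$. Now let $\eta\le1/4$ and $1\le s\le\eta s^*$. Then $s+1\le2\eta s^*$, which gives $r(m,s)^2\ge\min\{1,c\,\varepsilon^2/\eta\}$. Also $r(m,0)=1$. For small absolute $\eta$ and $c_0$, Theorem~\ref{thm:lower}(i) shows that $R_{\mu_0}(I,E,s)>\varepsilon$ for all $s\le\eta s^*$.

For the last claim, Theorem~\ref{thm:lower}(i) and $r(m,s)\ge\sqrt j/m$ give $m-s_\varepsilon\le C\varepsilon^2m^2$. Conversely, $j=\lfloor\varepsilon^2m^2/206^2\rfloor$ is at most $m/12$, and by Lemma~\ref{lem:near} this many posteriors can be saved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
The lower bound in \eqref{eq:sandwich} is Lemma~\ref{lem:width}. For the upper bound, let $\kappa_0=\kappa(\lceil\sqrt m/4\rceil,2j+2)$, which we may assume is positive. Set $\rho=(17+9C_0)/\kappa_0$. As in Appendix~\ref{app:main}, start from at most $N+m$ atoms, and let $y$ be the total change in the moments.

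We make at most $j$ moves, each of which discards an atom. We maintain that $\pi=\one/m+y/\rho$ is a positive probability vector, and that
\[
\KL(\pi)=\sum_l\pi_l\log(m\pi_l)
\]
increases by at most $(\log m)/(8j)$ per move. Positivity of $\pi$ means that $y_l>-\rho/m$ for all $l$, which is the desired bound.

Suppose that $n\ge N+m-j+1$. Let $W$ consist of the neutral $u$ with $\sum_l\phi_l(u)=0$ and $\sum_l\phi_l(u)\log(m\pi_l)=0$. Then $\dim W\ge m-j-2$. Apply Lemma~\ref{lem:alt} to all $m$ constraints, with the current $\pi$ and with
\[
k=j+2,\qquad\alpha=\rho/2,\qquad\beta=\rho\sqrt{(\log m)/(8j)}.
\]
If (a) holds, then $\pi'=\pi+\phi(u)/\rho$ is a probability vector with $\pi'\ge\pi/2$. By the definition of $W$ and the inequality $\log z\le z-1$,
\[
\KL(\pi')=\KL(\pi)+\sum_l\pi'_l\log\frac{\pi'_l}{\pi_l}\le\KL(\pi)+\sum_l\frac{(\pi'_l-\pi_l)^2}{\pi_l}\le\KL(\pi)+\frac{\log m}{8j}.
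\]
This is the required move.

It remains to rule out (b). Let $J=\{l:\pi_l>m^{-1/2}\}$. Every term of $\KL(\pi)$ is at least $-1/(em)$, so
\[
\frac{\pi(J)}2\log m-\frac1e\le\KL(\pi)\le\frac{\log m}8.
\]
For $m\ge20$, this gives $\pi(J)\le1/2$. The set $T$ in (b) thus has $\pi(T\setminus J)\ge1/4$, and hence $|T|\ge\sqrt m/4$. We have $\|B\|_{\max}\le16/\rho$ and $\|\zeta_l\|_2\le9\rho^{-1}\sqrt{j/\log m}$. By Lemma~\ref{lem:kappa}(a), $\Gamma$ is within $9C_0/\rho$ of a matrix of rank at most $j$. The $T\times T$ identity is therefore within $(16+9C_0)/\rho<\kappa_0$ of a matrix of rank at most $2j+2$. Since $\kappa(n,k)$ is nondecreasing in $n$, this contradicts the definition of $\kappa_0$, and \eqref{eq:sandwich} follows.

The lower bound in \eqref{eq:explicit} follows from \eqref{eq:sandwich} and Lemma~\ref{lem:kappa}(b). For the upper bound we may assume that $m$ is large, since the violation is always at most $2$. If $j\le m^{1/5}$, then $2j+2\le\lceil\sqrt m/4\rceil^{1/2}$, and we use \eqref{eq:sandwich} and Lemma~\ref{lem:kappa}(c). If $j>m^{1/5}$, then $\log(2+j/\log m)\ge c\log m$, and we use Theorem~\ref{thm:main} with $r(m,m-j)\le4\sqrt j/m$.
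\end{proof}

\section{Proofs of Section \ref{sec:applications}}

\begin{proof}[Proof of Proposition~\ref{prop:slack}]
Let $\tau$ be feasible, and set $\theta=C_1r(I,s)/\sigma\le1$. The mixture $(1-\theta)\tau+\theta\tau^0$ satisfies each inequality with slack at least $C_1r(I,s)$, and its value is at least $\Ex_\tau f-2\theta$. Apply Theorem~\ref{thm:main} to it, with the inequalities soft and the equalities hard. The resulting distribution is feasible and has at most $N+E+s$ posteriors. Taking the supremum over $\tau$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:receiver}]
Apply Theorem~\ref{thm:main} to each $\tau_\theta$ separately. The objective is the designer's payoff from type $\theta$. The function $U(\cdot,\theta)$ is the single hard constraint, and the $M-1$ functions $U(\cdot,\theta')$, $\theta'\ne\theta$, are soft. Truthful payoffs are unchanged, and the payoff from each misreport rises by at most $C_1r(M-1,s)$.
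\end{proof}

\end{document}
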